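\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\M{\mathbf{M}}
\def\pat{\mathcal{P}}
\def\cS{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A local--global classification of toric varieties]{A local--global classification of\\ $\Q$--factorial projective toric varieties}
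\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which systems of primitive collections, with which singularities along the orbits of positive dimension, occur on $\Q$--factorial projective toric varieties: the only obstructions are real and $p$--adic. This gives a finite classification of the combinatorial types, in all dimensions at once, for each Picard number and each bound on the dimension of the singular locus. We also extend Batyrev's boundedness conjecture to the extremal rays of Mori dream spaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Batyrev \cite{Bat} describes a smooth complete toric variety through the primitive collections of its fan. Rossi and Terracini \cite{RT} sought a similar classification of $\Q$--factorial projective toric varieties, and obtained one for the varieties which are fibred, possibly after flips. Here no fibration is assumed. We ask which systems of primitive collections occur with given singularities, and how many of them there are for a given Picard number. The primitive collections carry the same information as the simplicial complex of the fan, which we call the \emph{type} of the variety. Leaving refinements aside, the answers are as follows.

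\begin{theorem}\label{thm:intro}\hfill
\begin{enumerate}
\item Let $K$ be the boundary complex of a simplicial $n$--polytope with $n+r$ vertices, and prescribe the singularities along all orbits of positive dimension. These data are realized by a projective toric variety if and only if they are realized over $\Z_p$ for every prime $p$.

In particular, for $s\geq0$, the complex $K$ is the type of a projective toric variety with $\dim\Sing\leq s$ if and only if, for every prime $p<n+r$, some $r$--dimensional subspace of $\F_p^{\,n+r}$ contains no nonzero vector supported on a face with fewer than $n-s$ vertices.

\item The types of $\Q$--factorial projective toric varieties of Picard number $r$ with $\dim\Sing\leq s$ form finitely many effectively computable series. For fixed $r\geq2$, their largest number of primitive collections has exact order $s^{r-2}$.

\item The types of Picard number $3$ which occur with at most isolated singularities are all those with $3$, $5$ or $7$ primitive collections, and exactly one more, which has $9$ primitive collections and dimension $6$.

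\item A smooth Mori dream space of Picard number $r$, whose Cox ring has embedding codimension $c$, has at most $(2^r-1)\binom{r+c-1}{c}$ extremal rays.
\end{enumerate}
\end{theorem}

Part (1) is proved in Theorem~\ref{thm:hasse} and Corollary~\ref{cor:codes}, part (2) in Theorems~\ref{thm:count} and~\ref{thm:series}, part (3) in Theorem~\ref{thm:rank3} and part (4) in Theorem~\ref{thm:mds}.

For smooth varieties these questions have a long history. Kleinschmidt \cite{Kle} settled Picard number $2$. Batyrev settled Picard number $3$, where there are $3$ or $5$ primitive collections \cite[Thm.~5.7]{Bat}, and conjectured that the number of primitive collections is bounded in terms of the Picard number. Choi and Park \cite{CP} proved this by reducing the fan modulo $2$. Their method led to the classification in Picard number $4$ \cite{CJV1,CJV2}, and to the enumeration of the candidate complexes in Picard number $5$ \cite{CV}. Ewald's question, which asks for the polytopes that are types of smooth projective toric varieties, is surveyed in \cite{HH}. Reduction modulo a prime gives necessary conditions for it, known in the language of linear codes \cite{KSS} and of characteristic maps \cite{DJ,BVV}. They are not sufficient: the icosahedron \cite{Del} and the cyclic $4$--polytope with seven vertices \cite{GKS} satisfy all of them and have no smooth projective realization.

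Theorem~\ref{thm:intro} locates this failure entirely at the fixed points. Smoothness at a fixed point is an equation $\det=\pm1$. Smoothness along a curve is a coprimality condition, whose failure modulo $p$ has codimension $2$, so Ekedahl's sieve \cite{Eke} applies to it. The price to be paid at the fixed points is small. By the theorem of Green, Tao and Ziegler on linear forms in primes, one extra cyclic factor of prime order at each fixed point is enough (Theorem~\ref{thm:prime}).

Two limits of the result should be stated. We classify types and local singularities; the varieties with given data are infinitely many, and we describe them by congruences on their fan matrices. Moreover, nothing here answers Ewald's question for smooth varieties, where the local--global principle is false.

The paper is arranged as follows. In \S~\ref{sec:prel} we fix notation and set up the local conditions. In \S~\ref{sec:hasse} we prove the local--global principle, with a density formula, and deduce that the fibred varieties of \cite{RT} have density zero in every type. The finite classification occupies \S~\ref{sec:finite}. Its first step adapts the pigeonhole argument of \cite{CP}, and Remark~\ref{rem:terminal} explains why one must bound the dimension of the singular locus rather than the discrepancies. Finally, \S~\ref{sec:mds} treats Mori dream spaces, a direction suggested in \cite{RT}.

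\section{Preliminaries and notation}\label{sec:prel}

We work over $\C$ and refer to \cite{CLS} for toric varieties. Up to \S~\ref{sec:mds}, all toric varieties are $\Q$--factorial and projective, of dimension $n\geq2$. \emph{Fano} means that $-K_X$ is ample, and $\dim\emptyset=-1$.

\subsection{List of notation}
Let $X=X(\Sigma)$ be such a variety.
\begin{itemize}
\item $r$ is its Picard number, or \emph{rank}, $m=n+r$ is the number of rays, and $[m]=\{1,\dots,m\}$.
\item $V=(v_1,\dots,v_m)\in\M(n,m;\Z)$ is its \emph{fan matrix}, whose columns are the primitive generators of the rays. A Gale dual $r\times m$ matrix $Q=(q_1,\dots,q_m)$ is a \emph{weight matrix}.
\item $A_I$ and $A^I$ consist of the columns of a matrix $A$ indexed by $I$ and by its complement. The cone spanned by the columns of $A$ is $\langle A\rangle$.
\item $K=\{I\subseteq[m]\mid v_i,\ i\in I,\text{ are the generators of a cone of }\Sigma\}$ is the \emph{type} of $X$. Its faces with $n$ and $n-1$ elements are \emph{facets} and \emph{ridges}.
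\item A \emph{primitive collection} is a minimal non-face of $K$.
\item A \emph{cofacet} is the complement of a facet; it has $r$ elements.
\item A subset of $[m]$ is \emph{stable} if it contains a cofacet. Equivalently, it meets every primitive collection.
\end{itemize}
A complex is \emph{polytopal} if it is the boundary complex of a simplicial polytope. The type of $X$ is polytopal. We keep the letters $n,r,m$ for an abstract polytopal complex.

\subsection{The real condition}\label{ssec:real}
Let $K$ be polytopal. Realize it by a polytope with $0$ in its interior. A small perturbation of the vertices of a simplicial polytope does not change its boundary complex. So there are open cubes $B_1,\dots,B_m\subset\R^n$ around the vertices such that any points $w_j\in B_j$ again realize $K$, with $0$ in the interior. We fix such cubes and put
$$B=B_1\times\dots\times B_m\subset\M(n,m;\R).$$
Primitive lattice vectors $v_j\in\R_{>0}B_j$ then define a projective toric variety of type $K$. It is Fano if $(v_1,\dots,v_m)\in TB$ for some $T>0$.

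Dually, embed the polar polytope by its $m$ facet functions. It becomes
\begin{equation}\label{eq:gale}
\Pi=\{x\in\R^m_{\geq0}\mid Qx=\theta\},
\end{equation}
where $Q$ is a real $r\times m$ matrix of rank $r$. The supports of the vertices of $\Pi$ are the cofacets of $K$. Conversely, suppose that a polyhedron \eqref{eq:gale} is nonempty and bounded, that each vertex has exactly $r$ nonzero coordinates, and that each coordinate vanishes at some vertex. Then $\Pi$ is simple with $m$ facets, and the supports of its vertices are the cofacets of a polytopal complex.

\subsection{The $p$--adic conditions}
For $I\in K$ put
$$G_I(V)=\{\lambda\in(\Q/\Z)^I\mid V_I\lambda=0\text{ in }(\Q/\Z)^n\}.$$
The affine chart of $\langle V_I\rangle$ is $(\C^I/G_I(V))\times(\C^*)^{n-|I|}$, where $\lambda$ acts diagonally by $\exp(2\pi i\lambda)$. Thus $G_I(V)$ is the singularity of $X$ along an orbit of dimension $n-|I|$. In particular
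\begin{equation}\label{eq:sing}
\dim\Sing X\leq s\iff G_I(V)=0\text{ for all }I\in K\text{ with }|I|\leq n-s-1.
\end{equation}
For a facet $I$ one has $|G_I(V)|=|\det V_I|$.

\begin{definition}
A \emph{singularity datum} on $K$ is a family $G$ of finite subgroups $G_I\subset(\Q/\Z)^I$, one for each face with $|I|\leq n-1$, such that $G_I=0$ for $|I|\leq1$. A toric variety of type $K$ \emph{realizes} $(K,G)$ if $G_I(V)=G_I$ for all these faces. A prime is \emph{bad} if it divides some $|G_I|$.

For $W\in\M(n,m;\Z_p)$ define $G_I(W)\subset(\Q_p/\Z_p)^I$ by the same formula as above. Identify $\Q_p/\Z_p$ with the $p$--primary part of $\Q/\Z$, and put
$$U_p=\{W\in\M(n,m;\Z_p)\mid G_I(W)=G_I[p^\infty]\text{ for all }I\in K,\ |I|\leq n-1\}.$$
We say that $(K,G)$ is \emph{realized over $\Z_p$} if $U_p\neq\emptyset$.
\end{definition}

An integer matrix $V$ has $G_I(V)=G_I$ for all these $I$ if and only if it lies in every $U_p$. Its columns are then primitive. Let $\mu_p$ be the Haar probability measure on $\M(n,m;\Z_p)$.

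\begin{lemma}\label{lm:local}\hfill
\begin{enumerate}
\item If $p^e$ kills all the groups $G_I[p^\infty]$, then $U_p$ is a union of residue classes modulo $p^{e+1}$.
\item If $p$ is not bad, then $W\in U_p$ if and only if $W_I$ has rank $n-1$ modulo $p$ for every ridge $I$. In this case $\mu_p(U_p)\geq1-2fp^{-2}$, where $f$ is the number of ridges, and $U_p\neq\emptyset$ if $p\geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subgroup of $G_I(W)$ killed by $p^{e+1}$ depends only on $W$ modulo $p^{e+1}$. If it equals $G_I[p^\infty]$, then $G_I(W)$ has no element of order $p^{e+1}$, so this subgroup is all of $G_I(W)$.

(2) The group $G_I(W)$ vanishes exactly when $W_I$ is injective modulo $p$, and every face with at most $n-1$ elements lies in a ridge. The probability that $n-1$ vectors of $\F_p^n$ are dependent is at most $\sum_{i=0}^{n-2}p^{i-n}\leq2p^{-2}$. For $p\geq m$, take the columns $(1,j,\dots,j^{n-1})$ with $j\in[m]$.
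\end{proof}

When only the dimension of the singular locus matters, the local conditions can be read modulo $p$.

\begin{definition}
Let $s\geq-1$. A \emph{$(p,s)$--colouring} of $K$ assigns a \emph{colour} in $\F_p^r$ to each $i\in[m]$, so that the colours of every stable set with more than $r+s$ elements span $\F_p^r$. For $s=-1$ the colouring is called \emph{strict}: the colours of each cofacet form a basis.
\end{definition}

\begin{lemma}\label{lm:dual}
For $-1\leq s\leq n-1$ the following are equivalent:
\begin{enumerate}
\item $K$ has a $(p,s)$--colouring;
\item some $r$--dimensional subspace of $\F_p^m$ contains no nonzero vector supported on a face with at most $n-s-1$ elements;
\item some $W\in\M(n,m;\F_p)$ has $W_I$ injective for every such face $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stable sets with more than $r+s$ elements are the complements of these faces, and $[m]$ is one of them. Let $Q$ be an $r\times m$ matrix of rank $r$ over $\F_p$. Its row space contains a nonzero vector supported on $I$ exactly when the columns of $Q^I$ do not span. This gives $(1)\Leftrightarrow(2)$. For $(2)\Rightarrow(3)$, take $W$ with the given subspace as its kernel. For $(3)\Rightarrow(2)$, take any $r$--dimensional subspace of $\ker W$.
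\end{proof}

Thus strict colourings are Gale dual to the mod $p$ characteristic maps of \cite{DJ,BVV}.

\begin{example}\label{ex:seven}
Let $K_7$ be the complex on $\Z/7$ whose primitive collections are the sets $\{i,i+1,i+2\}$. It is the boundary of the cyclic $4$--polytope with seven vertices, so $r=3$. Colour the indices $0,\dots,6$ by the columns of
\begin{equation}\label{eq:seven}
\begin{pmatrix}1&0&0&1&0&1&1\\0&1&0&1&1&1&0\\0&0&1&0&1&1&1\end{pmatrix}.
\end{equation}
The triples which are dependent modulo $2$ are the sets $\{i,i+1,i+3\}$, and none of them is stable. A $3\times3$ matrix with entries $0,1$ has determinant at most $2$ in absolute value, so every other triple has determinant $\pm1$. Hence \eqref{eq:seven} is a strict colouring for every $p$. Nevertheless no smooth projective toric variety has type $K_7$ \cite{GKS}, \cite[Thm.~5.7]{Bat}.
\end{example}

\section{The local--global principle}\label{sec:hasse}

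\subsection{Orbits of positive dimension}
We use the following form of Ekedahl's sieve \cite{Eke}; see also \cite[Lemma~21]{PS}.

\begin{theorem}[Ekedahl]\label{thm:ekedahl}
Let $Y\subset\mathbb{A}^d_\Z$ be a closed subscheme such that $Y_\Q$ has codimension at least $2$, and let $B\subset\R^d$ be bounded. Let $E(M,T)$ be the number of $x\in TB\cap\Z^d$ whose reduction lies in $Y(\F_p)$ for some prime $p>M$. Then
$$\lim_{M\to\infty}\ \limsup_{T\to\infty}\ T^{-d}E(M,T)=0.$$
\end{theorem}

\begin{theorem}\label{thm:hasse}
Let $K$ be polytopal, let $G$ be a singularity datum on $K$, and let $B$ be as in \S~\ref{ssec:real}. Let $\nu(T)$ be the number of matrices in $TB$ which are fan matrices of toric varieties realizing $(K,G)$. Then
\begin{equation}\label{eq:density}
\lim_{T\to\infty}\frac{\nu(T)}{\vol(TB)}=\prod_p\mu_p(U_p).
\end{equation}
Moreover the following are equivalent:
\begin{enumerate}
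\item $(K,G)$ is realized by a projective toric variety;
\item $(K,G)$ is realized over $\Z_p$ for every bad prime and every prime $p<m$;
\item the product in \eqref{eq:density} is positive;
\item $(K,G)$ is realized by infinitely many non-isomorphic toric Fano varieties.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $\nu(T)$ counts the integer points of $TB$ which lie in every $U_p$. Let $\nu_M(T)$ count those which lie in $U_p$ for all $p\leq M$. By Lemma~\ref{lm:local}(1) and the Chinese remainder theorem,
$$\lim_{T\to\infty}\frac{\nu_M(T)}{\vol(TB)}=\prod_{p\leq M}\mu_p(U_p).$$
For a ridge $I$, let $Y_I\subset\mathbb{A}^{nm}_\Z$ be defined by the maximal minors of the columns indexed by $I$. The $n\times(n-1)$ matrices of rank at most $n-2$ have codimension $2$. So Theorem~\ref{thm:ekedahl} applies to $Y=\bigcup_IY_I$. If $M$ exceeds all bad primes, Lemma~\ref{lm:local}(2) gives
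$$0\leq\nu_M(T)-\nu(T)\leq E(M,T).$$
Letting first $T$ and then $M$ tend to infinity proves \eqref{eq:density}.

$(1)\Rightarrow(2)$. The fan matrix lies in every $U_p$.

$(2)\Rightarrow(3)$. By Lemma~\ref{lm:local}, every $U_p$ is open and nonempty, and $\mu_p(U_p)=1-O(p^{-2})$.

$(3)\Rightarrow(4)$. For every large $T$ there is a realization with $V\in TB$, and it is Fano. Fix a facet $I$ and a number $D$. The matrices with $|\det V_I|\leq D$ lie on finitely many hypersurfaces, so only $O(T^{nm-1})$ of them are in $TB$. Hence the orders of the local class groups of these realizations are unbounded.

$(4)\Rightarrow(1)$ is clear.
\end{proof}

By Lemma~\ref{lm:local}(1), condition (2) is a finite check.

\begin{corollary}\label{cor:codes}
Let $K$ be polytopal and $s\geq0$. Then $K$ is the type of a projective toric variety $X$ with $\dim\Sing X\leq s$ if and only if it has a $(p,s)$--colouring for every prime $p$. It suffices to consider $p<m$, and $X$ can be taken to be Fano.
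\end{corollary}

\begin{proof}
For $s>n-2$ colourings always exist, and so do Fano realizations, by the case $s=n-2$, in which Lemma~\ref{lm:dual}(3) only asks for nonzero columns. So let $s\leq n-2$.

If $X$ exists, its fan matrix satisfies Lemma~\ref{lm:dual}(3) for every $p$, by \eqref{eq:sing}. Conversely, for each $p<m$ take a matrix as in Lemma~\ref{lm:dual}(3), and lift it to a matrix $W_p$ over $\Z_p$ with no zero maximal minor. The groups $G_I=\bigoplus_{p<m}G_I(W_p)$ are finite, and they vanish for $|I|\leq n-s-1$. They form a singularity datum satisfying Theorem~\ref{thm:hasse}(2).
\end{proof}

The necessity of a colouring also holds for $s=-1$, with the same proof. By Example~\ref{ex:seven}, sufficiency does not.

\begin{corollary}\label{cor:generic}
Suppose that $r\geq2$ and that $(K,G)$ is realized. Then a proportion tending to $1$ of the varieties counted by $\nu(T)$ have the following properties: every nonzero movable class is big, and no primitive relation is nef. In the terminology of \cite{RT}, their moving cones contain no bordering chamber.
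\end{corollary}

\begin{proof}
All but $O(T^{nm-1})$ of the matrices have no zero maximal minor. For these, any $r$ columns of $Q$ are independent, by Gale duality. A nonzero class on the boundary of the effective cone $\langle Q\rangle$ is then a nonnegative combination of the $q_i$ in only one way. So it does not lie in the moving cone $\bigcap_i\langle Q^{\{i\}}\rangle$.

A nef primitive relation is a linear dependence among the vectors of its primitive collection $P$, so it forces $|P|=n+1$. Then $K$ contains, and hence equals, the boundary of an $n$--simplex. This gives $r=1$.
\end{proof}

\subsection{The fixed points}
The next statement is \cite[Cor.~1.9]{GT1}, whose two hypotheses were proved in \cite{GT2,GTZ}.

\begin{theorem}[Green--Tao--Ziegler]\label{thm:gtz}
Let $\psi_1,\dots,\psi_t:\Z^n\to\Z$ be affine linear forms whose linear parts are pairwise non-proportional, and positive on a nonempty open convex cone $C$. Suppose that for every prime $p$ there is $x\in\Z^n$ with $p\nmid\prod_i\psi_i(x)$. Then all the $\psi_i(x)$ are prime for infinitely many $x\in C\cap\Z^n$.
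\end{theorem}

We apply it to one column at a time, since a determinant is linear in each column. Nevo and Sarnak \cite[\S~5]{NS} use this linearity in a similar way for matrices with prime entries.

\begin{theorem}\label{thm:prime}
Let $K$ be polytopal and let $G$ be a singularity datum. Let $\cS$ be a finite set of primes containing the bad primes and all $p\leq\binom{m+n}{n-1}$. For $p\in\cS$, let $W_p\in U_p$ satisfy $\det(W_p)_I\neq0$ for every facet $I$, and put
$$d_I=\prod_{p\in\cS}p^{\ord_p\det(W_p)_I}.$$
Then $(K,G)$ is realized by a projective toric variety whose local group at each facet $I$ has order $d_I\pi_I$, where the $\pi_I$ are distinct primes outside $\cS$.

In particular, if $K$ has a strict colouring for every prime, then it is the type of a projective toric variety whose singularities are isolated cyclic quotient singularities of distinct prime orders.
\end{theorem}

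\begin{proof}
Let $\mathbf{1}$ be the $n\times n$ identity matrix. Perturbing $W_p$ inside $U_p$, without changing the $d_I$, we may assume that $(\mathbf{1}\,|\,W_p)$ has no zero maximal minor. Choose $e$ larger than the valuations of all these minors, and so large that $U_p$ is defined modulo $p^e$ for all $p\in\cS$. Put $M=\prod_{p\in\cS}p^e$, and choose an integer matrix $A=(a_1,\dots,a_m)$ congruent to $W_p$ modulo $p^e$ for every $p\in\cS$. For a set $\tau$ of $n$ column positions, let $d_\tau$ be the $\cS$--part of the corresponding minor of $(\mathbf{1}\,|\,A)$. Then $pd_\tau$ divides $M$ for every $p\in\cS$.

We choose vectors $v_j\in\R_{>0}B_j$, with $v_j\equiv a_j\pmod M$, one after the other so that:
\begin{itemize}
\item[$(*_j)$] the maximal minors of $(\mathbf{1}\,|\,v_1,\dots,v_j)$ other than $\det\mathbf{1}$ are $\pm d_\tau\pi_\tau$, where the $\pi_\tau$ are distinct primes outside $\cS$.
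\end{itemize}
Condition $(*_0)$ is empty. Assume $(*_{j-1})$. For each set $\rho$ of $n-1$ columns of $(\mathbf{1}\,|\,v_1,\dots,v_{j-1})$, let $L_\rho(v)$ be the determinant of these columns followed by $v$. Write $d_\rho$ for the number $d_\tau$ attached to $\rho$ together with the new position.

The forms $L_\rho$ are pairwise non-proportional. Indeed, on a column in $\rho'\setminus\rho$ the form $L_{\rho'}$ vanishes and $L_\rho$ does not. Each $L_\rho$ is also nonzero modulo every prime $\ell\notin\cS$. For $j=1$ it is a coordinate, up to sign. For $j>1$ there are two columns outside $\rho$, and by $(*_{j-1})$ its values on them have no common prime factor outside $\cS$. There are fewer than $\ell$ forms, so their zero sets do not cover $\F_\ell^n$.

Let $R$ be the product of the primes $\pi_\tau$ used so far. We can therefore choose $a\equiv a_j\pmod M$ with all the $L_\rho(a)$ prime to $R$. Next choose a nonempty open convex cone $C$ with $\overline C\setminus\{0\}\subset\R_{>0}B_j$, such that the functions $|L_\rho|/d_\rho$ are nonzero and pairwise different at each point of $\overline C\setminus\{0\}$. Put
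$$\psi_\rho(x)=\pm L_\rho(a+MRx)/d_\rho,$$
with the sign which makes the linear part positive on $C$.

The number $L_\rho(a)$ is congruent modulo $M$ to the corresponding minor of $(\mathbf{1}\,|\,A)$. Hence $\psi_\rho$ has integer coefficients, and all its values are prime to $MR$. At a prime not dividing $MR$ there is no local obstruction, by the covering remark above. Theorem~\ref{thm:gtz} gives arbitrarily large $x\in C$ for which all the $\psi_\rho(x)$ are prime. For large $x$ these primes are distinct and $v_j=a+MRx$ lies in $\R_{>0}B_j$. This proves $(*_j)$.

The resulting matrix $V$ lies in $U_p$ for $p\in\cS$, by the congruences. By $(*_m)$ and the coprimality argument above, any $n-1$ of its columns are independent modulo every $\ell\notin\cS$. So $V\in U_\ell$ as well, and $V$ defines the required variety by \S~\ref{ssec:real}.

For the last assertion take $G=0$, and let $W_p$ lift the matrix given by Lemma~\ref{lm:dual}(3) with $s=-1$. Then all the $d_I$ equal $1$.
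\end{proof}

\subsection{Examples}

\begin{example}[Example~\ref{ex:seven} continued]
The complex $K_7$ is the type of infinitely many toric Fano fourfolds with isolated singularities. It is also the type of a projective toric fourfold whose singularities are fourteen points of distinct prime orders.
\end{example}

\begin{example}
Let $n\geq3$ and $s=n-3$. Lemma~\ref{lm:dual}(3) asks for a proper colouring of the graph of $K$ by the points of $\mathbb{P}^{n-1}(\F_p)$. So a simplicial $n$--polytope is the type of a projective toric variety which is smooth in codimension $2$ if and only if its graph has chromatic number at most $2^n-1$. Planar graphs are $6$--colourable. Hence every simplicial $3$--polytope, including the icosahedron, is the type of a toric Fano threefold with isolated singularities.
\end{example}

\begin{example}
Let $1\leq k\leq n-1$, and suppose that every set of $k$ vertices is a face of $K$. Then $K$ has a realization which is smooth in codimension $k$ if and only if, over every prime field, there is a linear code of length $m$, dimension $r$ and minimum distance greater than $k$.
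\end{example}

\section{The classification in fixed Picard number}\label{sec:finite}

\subsection{Blocks and primitive collections}

\begin{definition}
Two indices lie in the same \emph{block} of $K$ if they belong to the same primitive collections. Every primitive collection is a union of blocks. The resulting family $\pat$ of subsets of the set of blocks is the \emph{pattern} of $K$.
\end{definition}

For smooth varieties, the idea of the next lemma is due to Choi and Park \cite{CP}.

\begin{lemma}\label{lm:blocks}
Let $s\geq0$. A polytopal complex with a $(2,s)$--colouring has at most $b_0=2^r(r+s)$ blocks.
\end{lemma}

\begin{proof}
We first show that if no cofacet contains both $i$ and $j$, then they lie in the same block. Suppose that a primitive collection $P$ contains $i$ but not $j$. Choose a facet $I\supseteq P\setminus\{i\}$. Then $i\notin I$, so $j\in I$. The other facet containing the ridge $I\setminus\{j\}$ omits $j$, so it contains $i$. It therefore contains $P$, which is absurd.

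Now let $E$ be the set of indices of one colour. If $E$ is not contained in a block, then some cofacet $J$ contains two elements of $E$. The colours of the stable set $J\cup E$ then span a proper subspace, so $|E|\leq r+s$. Hence each of the $2^r$ colours occurs in at most $r+s$ blocks.
\end{proof}

\begin{theorem}\label{thm:count}
Let $r\geq2$ and $s\geq0$. Let $N(r,s)$ be the supremum of the number of primitive collections, over all $\Q$--factorial projective toric varieties of rank $r$ with $\dim\Sing\leq s$. Then
$$\binom{\lfloor s/2\rfloor+r}{r-2}\ \leq\ N(r,s)\ \leq\ 2\sum_{k=0}^{r-2}\binom{2^r(r+s)-1}{k}.$$
\end{theorem}

\begin{proof}
We use the model \eqref{eq:gale}. As $\Pi$ is bounded, some linear form $\omega$ is positive on all the $q_i$, and so on $\theta$. Let $P$ be a primitive collection. It meets every cofacet, so $\theta\notin\langle Q^P\rangle$. Hence there is a linear form $\varphi$ with $\varphi(\theta)>0$ and $\varphi(q_j)\leq0$ for $j\notin P$. Subtracting a positive multiple of $\omega$, we arrange that
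$$\varphi(\theta)=0,\qquad\varphi(q_j)<0\quad(j\notin P).$$
For $i\in P$, some cofacet meets $P$ only in $i$. The vector $\theta$ is a positive combination of its $r\geq2$ columns, so $\varphi(q_i)>0$.

Choose one index in each of the $b$ blocks. The corresponding $q_i$ define $b$ linear hyperplanes in $\theta^\perp\cong\R^{r-1}$, and $P$ is determined by the region containing $\varphi$. There are at most $2\sum_{k=0}^{r-2}\binom{b-1}{k}$ regions. Corollary~\ref{cor:codes} and Lemma~\ref{lm:blocks} give $b\leq b_0$.

For the lower bound put $k=\lfloor s/2\rfloor+1$, and take a toric variety whose type is the cyclic $2k$--polytope with $m=2k+r$ vertices. It is normal, so $\dim\Sing\leq2k-2\leq s$. By Gale's evenness condition \cite[\S~4.7]{Gru}, every set of $k$ vertices is a face, and every facet is a union of $k$ pairs of cyclically adjacent vertices. So any $k+1$ pairwise non-adjacent vertices form a primitive collection. Among these sets, $\binom{m-k-1}{k+1}=\binom{k+r-1}{r-2}$ avoid a given vertex.
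\end{proof}

\begin{remark}\label{rem:terminal}
No bound in terms of $r$ holds for terminal Gorenstein Fano varieties when $r\geq3$. Realize any type by a variety with free class group. Choose an ample Cartier class $\sum m_iq_i$ with every $m_i-1$ larger than the orders of all local groups, and repeat the column $q_i$ exactly $m_i$ times. The new variety has the same nef cone, the same local class groups and the same number of primitive collections. Its anticanonical class is $\sum m_iq_i$. Every nontrivial element of a local group now has age greater than $1$, so the singularities are terminal.
\end{remark}

\subsection{Series of types}
Let $\pat$ be the pattern of a polytopal complex of rank $r$, with $b$ blocks. For positive integers $J=(j_1,\dots,j_b)$, replace the $a$--th block by a set of $j_a$ elements. Let $\pat(J)$ be the complex whose primitive collections are the corresponding unions of blocks. A cofacet of $\pat(J)$ is obtained by choosing a minimal transversal of $\pat$, and then one element in each of its $r$ blocks. We always assume that no primitive collection of $\pat(J)$ is a singleton, and that $\sum j_a\geq r+2$.

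Every such $\pat(J)$ is polytopal. Indeed, start from a model \eqref{eq:gale} of the given complex, and keep one column in each block. This yields a face of $\Pi$, whose vertices are supported on the minimal transversals of $\pat$. Now repeat the $a$--th column $j_a$ times. The new polyhedron is bounded, and the supports of its vertices are the cofacets just described.

\begin{definition}
A \emph{series} consists of the complexes $\pat(J)$ with a fixed pattern, where some of the $j_a$ have fixed values and the others range independently over all integers above a fixed bound.
\end{definition}

\begin{theorem}\label{thm:series}
Fix $r\geq1$ and $s\geq0$, and put $t=b_0^{\,r}(r+s)+1$. The type of a $\Q$--factorial projective toric variety of rank $r$ with $\dim\Sing\leq s$ has at most $b_0$ blocks. For a pattern with at most $b_0$ blocks, whether $\pat(J)$ is such a type depends only on $\pat$ and on the numbers $\min(j_a,t)$.

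Consequently these types form a finite union of series, which can be computed from $r$ and $s$.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lm:blocks}. For the second, by Corollary~\ref{cor:codes} we must study the existence of $(p,s)$--colourings of $\pat(J)$.

If $p\geq b$, give the whole $a$--th block the colour $(1,a,\dots,a^{r-1})$. This is a strict colouring for every $J$.

Let $p<b$. Deleting an element from a block preserves colourings, since stability depends only on which blocks a set meets. Conversely, suppose that a block has at least $t>p^r(r+s)$ elements. Then it contains a set $E$ of more than $r+s$ elements of the same colour. Add to the block a new element $i$ of that colour. If a stable set $S$ contains $i$, then $(S\setminus\{i\})\cup E$ is a stable set of the old complex. It has more than $r+s$ elements and the same colours as $S$. So the colours of $S$ span, and the enlarged complex is coloured.

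To compute the list, enumerate the complexes of rank $r$ with at most $b_0$ blocks, each of size at most $t$. Polytopality is decidable by Tarski's theorem \cite[\S~5.5]{Gru}, and the colourings for $p<b_0$ require a finite search.
\end{proof}

When all blocks are large, nothing lies between isolated singularities and a large singular locus.

\begin{corollary}\label{cor:gap}
For every pattern $\pat$, exactly one of the following holds.
\begin{enumerate}
\item Every $\pat(J)$ is the type of a projective toric variety with isolated singularities of prime orders.
\item There is a prime $p<b$ such that every projective toric variety $X$ of type $\pat(J)$ satisfies $\dim\Sing X\geq r\,(p^{-r}\min_aj_a-1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that, for every $p$, the blocks can be coloured so that each minimal transversal of $\pat$ gives a basis of $\F_p^r$. Then Theorem~\ref{thm:prime} gives (1).

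Otherwise this fails for some $p$, and $p<b$ by the previous proof. Put $s=\dim\Sing X$ and take a $(p,s)$--colouring of $\pat(J)$. In each block keep only the elements of a most frequent colour. The chosen colours are dependent on some minimal transversal. The elements kept in its $r$ blocks form a stable set whose colours do not span. Hence $r\,p^{-r}\min_aj_a\leq r+s$.
\end{proof}

\subsection{Picard number three}
By the theory of Gale diagrams \cite[\S~6.3]{Gru}, the patterns of rank $3$ are the following ones, $\pat_k$ for $k\geq1$. The blocks are indexed by $\Z/(2k+1)$, and the $2k+1$ primitive collections are the unions of $k$ consecutive blocks. A set is therefore stable unless it is contained in an \emph{arc}, meaning a union of $k+1$ consecutive blocks.

\begin{theorem}\label{thm:rank3}
The complex $\pat_k(J)$ is the type of a projective toric variety with at most isolated singularities if and only if either $k\leq3$, or $k=4$ and $J=(1,\dots,1)$. In each of these cases the variety can be taken to be Fano.
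\end{theorem}

\begin{proof}
We apply Corollary~\ref{cor:codes} with $s=0$. Call a \emph{plane} the set of all indices whose colours lie in a given $2$--dimensional subspace. A $(p,0)$--colouring is one for which every plane with at least four elements lies in an arc.

\emph{Existence.} For $k=1$, colour the blocks by $e_1,e_2,e_3$. For $k=2$, colour them in cyclic order by $e_1,\ e_2,\ e_1+e_2,\ e_3,\ e_1+e_3$; the minimal transversals are the sets $\{i,i+1,i+3\}$, and each has determinant $\pm1$. For $k=3$ use \eqref{eq:seven}. These colourings are strict for all $p$ and $J$.

For $k=4$ and $J=(1,\dots,1)$, use in cyclic order
$$e_1,\ e_1,\ e_1+e_2,\ e_2,\ e_2,\ e_2+e_3,\ e_3,\ e_3,\ e_3+e_1.$$
Any $e_i$ together with any two of the three sums is a basis of $\Z^3$. So a plane with at least four elements contains two different vectors $e_i$ among its colours. It is then a coordinate plane, and these are arcs.

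\emph{Non-existence.} Let $k\geq4$, and suppose that $\pat_k(J)$ has a $(2,0)$--colouring. A zero colour may be replaced by any other colour, so we assume that all colours are nonzero. Keep one index in each block, and identify the indices kept with $\Z/(2k+1)$.

There are only seven colours, so two indices $i,j$ have the same colour. Let $d\leq k$ be their cyclic distance. The three planes through this colour cover all indices. The arcs containing both $i$ and $j$ cover all but $d$ indices. Each of these $d$ indices forms with $i,j$ a plane of exactly three elements, so $d\leq3$. Each of the remaining $3-d$ planes has at most $k-1$ elements besides $i$ and $j$. Therefore
$$2k-1\leq d+(3-d)(k-1).$$
This forces $d=1$, with equality. We conclude that a repeated colour occurs exactly twice, on a \emph{pair} $\{i,i+1\}$, and that the planes through it are
\begin{equation}\label{eq:planes}
\{i,\dots,i+k\},\qquad\{i+1-k,\dots,i+1\},\qquad\{i,\,i+1,\,i+k+1\}.
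\end{equation}

The first of these planes has only three available colours. By \eqref{eq:planes}, any pair inside it lies at one of its two ends. So $k+1\leq5$, that is, $k=4$. Moreover $\{i+3,i+4\}$ is a pair too, and the colour of $i+2$ is the sum of the colours of its neighbours. After a rotation, the pairs are $\{0,1\}$, $\{3,4\}$ and $\{6,7\}$. The sets
$$\{0,1,5\},\qquad\{3,4,8\},\qquad\{6,7,2\}$$
are stable planes, and they cover $\Z/9$.

Suppose finally that the block of some index $i$ has another element $i'$. Repeat the argument with $i'$ in place of $i$. At least two pairs are unaffected, so the three pairs keep their positions. The colour at each position is determined by the other eight, so $i'$ has the colour of $i$. Adding $i'$ to the stable plane above which contains $i$, we get a stable set of four elements whose colours do not span. This is a contradiction.
\end{proof}

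\section{Mori dream spaces}\label{sec:mds}

\subsection{Cox rings and nef cones}
Let now $X$ be a Mori dream space: a normal $\Q$--factorial projective variety with finitely generated class group and Cox ring. Let $n$ be its dimension and $r$ its Picard number. Choose homogeneous generators of the Cox ring, of degrees $q_1,\dots,q_m\in\Cl(X)$. They embed its spectrum $\overline X$ in $\C^m$ as an irreducible subvariety of codimension
$$c=m-n-r.$$
The least possible $c$ is the \emph{embedding codimension}. It vanishes exactly for toric varieties.

For $y\in\overline X$, let $\omega(y)\subset\Cl(X)_\R$ be the cone spanned by the $q_i$ with $y_i\neq0$. We use the following standard facts \cite[\S\S~1.6, 3.1, 3.3]{ADHL}, \cite{HK}.
\begin{itemize}
\item[(a)] The open set $\widehat X=\{y\in\overline X\mid\theta\in\omega(y)\}$ is the same for all ample rational classes $\theta$. The variety $X$ is its geometric quotient by $\Spec\C[\Cl(X)]$, with fibres of dimension $r$.
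\item[(b)] The local class group of $X$ at the image of $y\in\widehat X$ is the finite group $\Cl(X)/\sum_{y_i\neq0}\Z q_i$.
\item[(c)] $\Nef(X)$ is the intersection of the finitely many cones $\omega(y)$ with $y\in\widehat X$.
\end{itemize}

We also need Bollob\'as's inequality \cite{Bol}. Let $(A_i,B_i)$ be pairs of sets with $|A_i|\leq a$ and $|B_i|\leq b$, such that $A_i\cap B_j=\emptyset$ exactly when $i=j$. Then there are at most $\binom{a+b}{b}$ pairs.

\subsection{A Batyrev type bound}

\begin{theorem}\label{thm:mds}
Let $p$ be a prime and $s\geq-1$. Suppose that the points of $X$ whose local class group has order divisible by $p$ form a set of dimension at most $s$. Then $\overline{\NE}(X)$ has at most
$$\frac{p^r-1}{p-1}\binom{r+c+s}{r-1}$$
extremal rays. In particular, if $X$ is smooth or locally factorial, it has at most $(2^r-1)\binom{r+c-1}{c}$ extremal rays.
\end{theorem}

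\begin{proof}
We may assume $r\geq2$, and we count the facets $F$ of $\Nef(X)$. Let $\kappa_F:\Cl(X)\to\Z$ be the surjective homomorphism which vanishes on $F$ and is nonnegative on $\Nef(X)$. Put
$$H_F=\{i\mid p\text{ divides }\kappa_F(q_i)\},\qquad A_F=\{i\in H_F\mid\kappa_F(q_i)>0\}.$$

\emph{Step 1: a point on the wall.} By (c), there is $y'\in\widehat X$ such that $\kappa_F\geq0$ on $\omega(y')$. Act on $y'$ by the one--parameter subgroup $\kappa_F$, and pass to the limit at $0$. This gives $y\in\overline X$ with $\omega(y)=\omega(y')\cap\ker\kappa_F\supseteq F$. Choose a general rational point $\theta_F$ in the relative interior of $F$. By Carath\'eodory's theorem, it is a positive combination of $r-1$ independent degrees $q_i$ with $y_i\neq0$. Let $B_F$ be the set of their indices. Then $B_F\subseteq H_F$ and $A_F\cap B_F=\emptyset$.

\emph{Step 2: $|A_F|\leq c+s+1$.} Intersect $\overline X$ with the coordinate subspace $\C^{H_F}$, and let $W$ be an irreducible component of the intersection containing $y$. Then
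$$\dim W\geq|H_F|-c.$$
If all coordinates indexed by $A_F$ vanish on $W$, then $\dim W\leq|H_F|-|A_F|$, so $|A_F|\leq c$.

Otherwise there is $i\in A_F$ such that a general $w\in W$ has nonzero coordinates on $B_F\cup\{i\}$. For small rational $\varepsilon>0$, the class $\theta_F+\varepsilon q_i$ is ample and lies in $\omega(w)$. So $w\in\widehat X$ by (a). By (b), $\kappa_F$ maps the local class group at the image of $w$ onto $\Z/p$. This cannot happen if $s=-1$, and otherwise it gives $\dim W\leq r+s$. Hence $|H_F|\leq r+s+c$, and
$$|A_F|\leq|H_F|-|B_F|\leq c+s+1.$$

\emph{Step 3: counting.} Group the facets according to the line spanned by $\kappa_F$ modulo $p$. There are at most $(p^r-1)/(p-1)$ groups, and $H_F$ is constant in each group. Let $F\neq F'$ lie in the same group. Then $\kappa_F(\theta_{F'})>0$, so $\kappa_F(q_i)>0$ for some $i\in B_{F'}\subseteq H_{F'}=H_F$. Thus $A_F\cap B_{F'}\neq\emptyset$. By Bollob\'as's inequality, each group has at most $\binom{r+c+s}{r-1}$ members.
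\end{proof}

The local--global principle shows that $c$ cannot be removed from the bound.

\begin{example}
Let $a$ be odd and $m=7a=2k+1$. Colour $\pat_k(1,\dots,1)$ by using each column of \eqref{eq:seven} exactly $a$ times. Any four different columns span $\Z^3$, so this is a $(p,3a-3)$--colouring for every $p$.

Take the real model in which the $q_i$ are the vertices of a regular $m$--gon at height $1$, and $\theta=\sum q_i$. The chamber of $\theta$ has $m$ facets, which lie on the longest diagonals. Choose the cubes of \S~\ref{ssec:real} small, and centred at the Gale dual vectors. Theorem~\ref{thm:hasse}, applied as in Corollary~\ref{cor:codes}, gives a toric variety $Z$ of rank $3$ with $\dim\Sing Z\leq3a-3$, whose nef cone has the same description.

Let $X\subset Z$ be the intersection of $c=3a-2$ general very ample divisors. It misses $\Sing Z$ and is smooth of dimension $4a-1$. By the Lefschetz theorem for class groups of normal varieties \cite{RS}, $\Cl(X)=\Cl(Z)$. The irrelevant locus of $Z$ has codimension $k\geq c+2$ in $\C^m$. So the $c$ equations define a complete intersection $\overline X\subset\C^m$ which agrees with the smooth torsor over $X$ outside codimension $2$. It is therefore normal, and its coordinate ring is the Cox ring of $X$.

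The equations have ample degrees, so they vanish on the coordinate plane of each longest diagonal. By (a) and (b), no ample class of $X$ lies on such a diagonal. Hence $\Nef(X)=\Nef(Z)$, and the smooth Mori dream space $X$ has Picard number $3$ and $7(c+2)/3$ extremal rays.
\end{example}

\begin{thebibliography}{99}

\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox rings}, Cambridge Stud. Adv. Math. 144, Cambridge Univ. Press, 2015.

\bibitem{BVV} Dj.~Barali\'c, A.~Vavpeti\v{c} and A.~Vu\v{c}i\'c, \emph{Mod $p$ Buchstaber invariant}, Proc. Steklov Inst. Math. 326 (2024), 21--36.

\bibitem{Bat} V.~V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. 43 (1991), 569--585.

\bibitem{Bol} B.~Bollob\'as, \emph{On generalized graphs}, Acta Math. Acad. Sci. Hungar. 16 (1965), 447--452.

\bibitem{CJV1} S.~Choi, H.~Jang and M.~Vall\'ee, \emph{The characterization of $(n-1)$--spheres with $n+4$ vertices having maximal Buchstaber number}, J. Reine Angew. Math. 811 (2024), 267--292.

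\bibitem{CJV2} S.~Choi, H.~Jang and M.~Vall\'ee, \emph{Complete non-singular toric varieties with Picard number 4}, preprint, 2025.

\bibitem{CP} S.~Choi and H.~Park, \emph{Wedge operations and torus symmetries II}, Canad. J. Math. 69 (2017), 767--789.

\bibitem{CV} S.~Choi and M.~Vall\'ee, \emph{Enumerating toric-colorable seeds of Picard number five via binary matroids}, arXiv:2606.29309.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{DJ} M.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{Del} C.~Delaunay, \emph{On hyperbolicity of toric real threefolds}, Int. Math. Res. Not. 2005, 3191--3201.

\bibitem{Eke} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.

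\bibitem{GT1} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem{GT2} B.~Green and T.~Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. 175 (2012), 541--566.

\bibitem{GTZ} B.~Green, T.~Tao and T.~Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$--norm}, Ann. of Math. 176 (2012), 1231--1372.

\bibitem{GKS} J.~Gretenkort, P.~Kleinschmidt and B.~Sturmfels, \emph{On the existence of certain smooth toric varieties}, Discrete Comput. Geom. 5 (1990), 255--262.

\bibitem{Gru} B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Grad. Texts in Math. 221, Springer, 2003.

\bibitem{HH} C.~Haase and K.~Huang, \emph{Smooth 3-polytopes}, arXiv:2612.37894.

\bibitem{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

\bibitem{Kle} P.~Kleinschmidt, \emph{A classification of toric varieties with few generators}, Aequationes Math. 35 (1988), 254--266.

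\bibitem{KSS} P.~Kleinschmidt, N.~Schwartz and B.~Sturmfels, \emph{Unimodular fans, linear codes, and toric manifolds}, in: Discrete and computational geometry, DIMACS Ser. 6, Amer. Math. Soc., 1991, 179--186.

\bibitem{NS} A.~Nevo and P.~Sarnak, \emph{Prime and almost prime integral points on principal homogeneous spaces}, Acta Math. 205 (2010), 361--402.

\bibitem{PS} B.~Poonen and M.~Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999), 1109--1149.

\bibitem{RS} G.~V.~Ravindra and V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006), 563--590.

\bibitem{RT} M.~Rossi and L.~Terracini, \emph{A Batyrev type classification of $\Q$--factorial projective toric varieties}, arXiv:1504.06515.

\end{thebibliography}

\end{document}
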